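# One precise forecasting system for seven notions of imprecise randomness, but not for eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persiau, De Bock and de Cooman proved that every interval forecast has the same random paths as some precise forecasting system inside it, for four martingale notions of randomness. We prove that for every forecasting system on a finite alphabet, a single compatible precise system has the same random paths for those four notions, for Martin-Löf and Schnorr test randomness, and for Church randomness. Church randomness may be replaced by weak Church randomness. For a nondegenerate interval other than $[0,1]$, one cannot have both. For these intervals we also show that no compatible precise system works if the tests can read the announced forecasts.

## 1. Introduction

A forecasting system $\varphi$ assigns to each finite string $s$ a set $\varphi(s)$ of distributions for the next symbol. Let $K(\varphi)$ be the set of *compatible precise systems*, that is, maps $\pi$ with $\pi(s)\in\varphi(s)$ for all $s$. Call $\pi$ *R-equivalent* to $\varphi$ if they have the same R-random paths. We consider eight notions R, defined in Section 2:

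- the martingale notions ML, wML, C and S of [2];
- the test notions tML and tS of [3];
- Church and weak Church randomness, CH and wCH [2, 5].

### Previous results

The main theorem of Persiau, De Bock and de Cooman [1] concerns binary outcomes and a constant interval $[p,q]$ with $p<q$. It gives a $\{p,q\}$-valued system that is equivalent to $[p,q]$ for ML, wML, C and S. That system is *temporal*: $\pi(s)$ depends only on $|s|$. As I recall it, Persiau's thesis [4] extends the equivalence, for the same four notions, to arbitrary forecasting systems on finite alphabets. I have not been able to check the text of the thesis, and I treat that extension as known.

De Cooman, Persiau and De Bock [3] showed that the test notions agree with the corresponding martingale notions for computable nondegenerate systems. This does not carry the theorem of [1] over to tests, because the precise systems in [1] are necessarily noncomputable. For unconstrained forecasts, Levin's neutral measures make every path random [6] (see [7] for a recent treatment), and calibration against countably many selection rules is known [10].

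The paper [1] leaves the CH and wCH analogues of its theorem open, and suspects that any equivalent system would have to be non-temporal. It also asks whether some path is wCH-random for an interval but for no more precise computable system.

### New results

**Theorem 1.** *Let $\varphi$ be any forecasting system on a finite alphabet, and let $\mathrm F\in\{\mathrm{CH},\mathrm{wCH}\}$. There is a single $\pi\in K(\varphi)$ that is R-equivalent to $\varphi$ for every*
$$\mathrm R\in\{\mathrm{ML},\mathrm{wML},\mathrm C,\mathrm S,\mathrm{tML},\mathrm{tS},\mathrm F\}.$$
*If all probabilities allowed by $\varphi$ are bounded below by a positive constant, each $\pi(s)$ can be taken in the closure of the set of extreme points of $\varphi(s)$. In particular, $\pi$ can be taken $\{p,q\}$-valued when $\varphi=[p,q]\subset(0,1)$.*

No computability or stationarity is assumed. To my knowledge, the equivalence is new for each of CH, wCH, tML and tS, already for constant intervals.

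**Theorem 2.** *Let the outcomes be binary and let $I=[p,q]$ with $p<q$.*

*(a) If $I\ne[0,1]$, no $\pi\in K(I)$ is both CH-equivalent and wCH-equivalent to $I$.*

*(b) No temporal precise system is CH- or wCH-equivalent to $I$. If $I\neq[0,1]$, no temporal $\pi\in K(I)$ is tML- or tS-equivalent to $I$.*

*(c) Some path is random for $I$ in all eight senses, but is not wCH-random for any computable system whose interval lengths have supremum less than $q-p$.*

Theorems 1 and 2(a) give a complete classification. **For $p<q$ and $[p,q]\ne[0,1]$, a subset of the eight notions has a common compatible precise equivalent if and only if it does not contain both CH and wCH.** For these intervals, part (b) shows that the systems built in [1] fail for each of the four added notions. Parts (b) and (c) also settle the other two questions above.

All eight notions use tests that cannot read the forecasts. Our last result shows that this restriction is essential.

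**Theorem 3.** *Let $I=[p,q]\ne[0,1]$ with $p<q$. For every $\pi\in K(I)$, computable or not, there is a path that is ML- and tML-random for $I$ but, together with the forecasts of $\pi$, is not prequentially random in the sense of Vovk and Shen [8].*

## 2. Definitions

Let $X$ be a finite alphabet, $\mathbb S=X^*$ and $\Omega=X^{\mathbb N}$. Write $\square$ for the empty string and $[s]$ for the set of paths extending $s$. We identify each $x\in X$ with a vertex of the probability simplex in $\mathbb R^X$ and use the Euclidean norm. The simplex has diameter at most $2$. For binary outcomes, we describe a distribution by its probability of $1$.

A *forecasting system* assigns to each $s$ a nonempty compact convex subset $\varphi(s)$ of the simplex. A precise system $\pi$ defines a measure $P_\pi$ on $\Omega$, with expectation $\mathbb E_\pi$. For open $O\subseteq\Omega$, put
$$\overline P_\varphi(O)=\sup_{\nu\in K(\varphi)}P_\nu(O).$$
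This equals the game-theoretic upper probability used in [3], by backward induction on clopen sets and continuity from below.

**Martingale notions.** A *test supermartingale* for $\varphi$ is a map $T:\mathbb S\to[0,\infty)$ with $T(\square)=1$ and
$$\sum_xu(x)T(sx)\le T(s)\qquad(s\in\mathbb S,\ u\in\varphi(s)).$$
A path is ML-, wML- or C-random if every test supermartingale in the relevant class is bounded on it. The classes are as follows.

- ML: $T$ is lower semicomputable.
- wML: $T(sx)=T(s)D(s,x)$ for a nonnegative lower semicomputable $D$.
- C: $T$ is positive, rational-valued and recursive.

A path $\omega$ is S-random if no $T$ in the class for C satisfies $\limsup_n(T(\omega_{1:n})-\tau(n))\ge0$ for a computable, nonnegative, nondecreasing, unbounded $\tau$.

**Test notions.** A *Martin-Löf test* is a uniformly effectively open sequence $(U_n)$ with $\overline P_\varphi(U_n)\le2^{-n}$. It is a *Schnorr test* if the $U_n$ are generated by uniformly recursive sets of strings and there is a recursive $e$ such that
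$$\overline P_\varphi(U_n\setminus U_n^{<\ell})\le2^{-k}\qquad(\ell\ge e(k,n)).$$
Here $U_n^{<\ell}$ is the part generated by the strings of length less than $\ell$. A path is tML-random (tS-random) if it avoids $\bigcap_nU_n$ for every Martin-Löf (Schnorr) test.

**Frequency notions.** Let $\mathcal A_{\rm CH}$ be the Boolean algebra of recursive subsets of $\mathbb S$. Let $\mathcal A_{\rm wCH}$ consist of those for which membership depends only on length.

Given $A\subseteq\mathbb S$ and a path $\omega$, the *visits* $s_1,s_2,\dots$ are the successive prefixes of $\omega$ that lie in $A$. Let $x_k$ be the symbol of $\omega$ following $s_k$, and put
$$g_k(f)=\min_{u\in\varphi(s_k)}\langle f,x_k-u\rangle\qquad(f\in\mathbb R^X).$$
Each $g_k$ is positively homogeneous and $2$-Lipschitz. The path is F-random if
$$\limsup_n\frac1n\sum_{k\le n}g_k(f)\le0$$
for all $f$ and all $A\in\mathcal A_{\rm F}$ with infinitely many visits. For binary outcomes this is the definition in [1]. For a precise system $\pi$ it says that
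$$z_n^\pi:=\sum_{k\le n}\bigl(x_k-\pi(s_k)\bigr)=o(n).$$

We use two elementary facts throughout. First, all eight notions are monotone: enlarging the sets $\varphi(s)$ preserves randomness. Second, if $\nu\in K(\varphi)$, then $P_\nu$-almost every path is random for $\varphi$ in all eight senses. The latter follows from Ville's inequality, the martingale strong law and the countability of the tests.

## 3. Proof of Theorem 1

We construct a nonempty complete metric space of precise systems, all F-equivalent to $\varphi$. We then show that a generic point of this space is also equivalent to $\varphi$ for the other six notions.

Fix $\varphi$ and F, and write $\mathcal A=\mathcal A_{\rm F}$. A *partition* means a finite partition of $\mathbb S$ into members of $\mathcal A$.

For the first assertion of the theorem, let $M(s)=\varphi(s)$. For the second, let $M(s)$ be the closure of the set of extreme points of $\varphi(s)$. In both cases $M(s)$ is compact with convex hull $\varphi(s)$, and the following holds.

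> **(M)** For each $\varepsilon>0$ there is a rational $\delta=\delta(\varepsilon)\in(0,1)$ with this property. For all $s$, $u\in M(s)$ and $v\in\varphi(s)$, some $w\in M(s)$ satisfies $|w-u|\le\varepsilon$ and $w\ge\delta v$ coordinatewise.

In the first case take $\delta\le\varepsilon/2$ and $w=(1-\delta)u+\delta v$. In the second take $w=u$ and $\delta$ below the assumed lower bound. Put $\mathcal K=\prod_sM(s)\subseteq K(\varphi)$.

### 3.1 Calibration on one partition

Call a Borel function $Y:\Omega\to[0,\infty]$ *tame* if it is finite on every path that is F-random for $\varphi$, and $\sup_{\nu\in K(\varphi)}\mathbb E_\nu Y<\infty$. Constants are tame. Tameness is preserved by finite sums, positive multiples and passing to smaller Borel functions.

For $A\in\mathcal A$, define
$$Y^\pi_{A,\varepsilon}(\omega)=\sup_n\bigl(|z_n^\pi|-\varepsilon n\bigr).$$
Here and below, $n$ ranges over the nonnegative integers not exceeding the number of visits to $A$. Call $\pi$ *good on $A$* if $Y^\pi_{A,\varepsilon}$ is tame for every $\varepsilon>0$. For disjoint $A$ and $B$ we have $Y^\pi_{A\cup B,\varepsilon}\le Y^\pi_{A,\varepsilon}+Y^\pi_{B,\varepsilon}$, so goodness passes to finite disjoint unions.

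**Lemma 4.** *There are finite constants $\kappa(\varepsilon)$ such that $\mathbb E_\nu Y^\nu_{A,\varepsilon}\le\kappa(\varepsilon)$ for all precise $\nu$ and all $A$.*

*Proof.* Extend $z_n^\nu$ by zero increments after the last visit. Under $P_\nu$, each coordinate is a martingale with increments in $[-1,1]$. Azuma's inequality gives
$$P_\nu(|z_n^\nu|>\varepsilon n)\le2|X|e^{-\varepsilon^2n/(2|X|)}.$$
Now use $Y^\nu_{A,\varepsilon}\le\sum_n2n\,\mathbf 1\{|z_n^\nu|>\varepsilon n\}$. ∎

Frequency randomness is defined using initial segments of the visits. The next lemma controls all intervals of visits. Put
$$\xi_n=\max_{0\le i\le j\le n}\ \max_{|f|\le1}\ \sum_{i<k\le j}g_k(f),\qquad \Xi_{A,\eta}=\sup_n(\xi_n-\eta n).$$

**Lemma 5.** *$\Xi_{A,\eta}$ is tame for all $A\in\mathcal A$ and $\eta>0$.*

*Proof.* For $\nu\in K(\varphi)$ we have $g_k(f)\le\langle f,x_k-\nu(s_k)\rangle$. Hence $\xi_n\le2\max_{j\le n}|z_j^\nu|$, and so $\Xi_{A,\eta}\le2Y^\nu_{A,\eta/2}$. Lemma 4 bounds the expectations.

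It remains to prove $\xi_n=o(n)$ on an F-random path with infinitely many visits. Fix $f$ with $|f|\le1$ and a rational $\lambda>1$. Put
$$W_i=\{k:\lambda^i\le k<\lambda^{i+1}\},\qquad G_i=\sum_{k\in W_i}g_k(f).$$
Fix an integer $d\ge1$ and a residue modulo $d$. Select the visits to $A$ whose index lies in some $W_i$ with $i$ in that residue class. This selection is a member of $\mathcal A$: it is recursive, and it depends only on length if $A$ does. It has infinitely many visits.

Apply F-randomness to this selection at the end of $W_i$. The earlier selected indices are less than $\lambda^{i-d+1}$, and each contributes at least $-2$. Therefore
$$G_i\le2\lambda^{i-d+1}+o(\lambda^i).$$
This holds for every residue and every $d$, so $G_i^+=o(\lambda^i)$. Consequently $\sum_{i:\lambda^i\le n}G_i^+=o(n)$.

An interval in $\{1,\dots,n\}$ consists of complete windows $W_i$ and at most two partial windows, each with at most $(\lambda-1)n+1$ elements. The sum of $g_k(f)$ over it is thus at most $4(\lambda-1)n+o(n)$, uniformly in the interval. Let $\lambda\downarrow1$. Finally, finite nets in the unit ball and the Lipschitz property of $g_k$ give uniformity in $f$. ∎

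The next construction is Blackwell's approachability strategy [9].

**Lemma 6.** *For every partition, some $\rho\in\mathcal K$ is good on all its cells.*

*Proof.* Define $\rho$ by recursion on length. If $s$ is the $k$-th visit to its cell $A$, then the vector $z_{k-1}=z_{k-1}^\rho$ for $A$ is already determined by $s$. Choose $\rho(s)\in M(s)$ maximizing $\langle z_{k-1},\cdot\rangle$ over $\varphi(s)$. Then
$$|z_k|^2\le|z_{k-1}|^2+2g_k(z_{k-1})+4.$$

Split $\{1,\dots,n\}$ into at most $d$ intervals of length at most $\lceil n/d\rceil$. On such an interval $(i,j]$ we have $|z_{k-1}-z_i|\le2n/d$, so $g_k(z_{k-1})\le g_k(z_i)+4n/d$. Also $\sum_{i<k\le j}g_k(z_i)\le2n\xi_n$, since $|z_i|\le2n$. If $8/d\le\varepsilon^2$, summation gives
$$|z_n|^2\le\frac{8n^2}{d}+4n(d\xi_n+1)\le\Bigl(\varepsilon n+\frac{2(d\xi_n+1)}{\varepsilon}\Bigr)^2.$$
With $\eta=\varepsilon^2/(2d)$, it follows that $Y^\rho_{A,2\varepsilon}\le2(d\,\Xi_{A,\eta}+1)/\varepsilon$. This is tame by Lemma 5. ∎

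### 3.2 Splicing two systems

Define
$$\|\pi-\pi'\|_A=\sup_{\omega,\ n\ge1}\frac1n\Bigl|\sum_{k\le n}\bigl(\pi(s_k)-\pi'(s_k)\bigr)\Bigr|\le2,$$
with value $0$ if $A$ is empty. For a partition $\mathcal P$, let $\|\cdot\|_{\mathcal P}$ be the maximum over its cells. If $A$ is a union of cells, then $\|\cdot\|_A\le\|\cdot\|_{\mathcal P}$. Taking $A=\mathbb S$ gives
$$|\pi(s)-\pi'(s)|\le(2|s|+1)\,\|\pi-\pi'\|_{\mathcal P}.\tag{1}$$

**Lemma 7 (splicing $\nu$ into $\pi$).** *Let $\pi,\nu\in\mathcal K$, let $\mathcal P$ be a partition, let $\varepsilon>0$ and put $\delta=\delta(\varepsilon)$. There are $\pi'\in\mathcal K$ and a set of "rejected" strings such that:*

1. *$\pi'(s)=\nu(s)$ unless $s$ is rejected, and $\pi'(s)\ge\delta\nu(s)$ for all $s$;*
2. *$\|\pi'-\pi\|_{\mathcal P}\le3\varepsilon$;*
3. *the number $r(\omega)$ of rejected prefixes of $\omega$ satisfies*
$$r\le\frac8\varepsilon\sum_{A\in\mathcal P}\bigl(Y^\pi_{A,\varepsilon/16}+Y^\nu_{A,\varepsilon/16}\bigr).$$

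*Proof.* For each cell $A$, let epoch $j\ge0$ consist of the visits $s_k$ with $2^j\le k<2^{j+1}$. Reject such an $s_k$ if
$$\Bigl|\sum_{i=2^j}^{k'}\bigl(\nu(s_i)-\pi(s_i)\bigr)\Bigr|>\varepsilon2^j\quad\text{for some }k'\in[2^j,k].\tag{2}$$
This condition depends only on the string $s_k$. At a rejected $s$, let $\pi'(s)$ be the vector given by (M) for $u=\pi(s)$ and $v=\nu(s)$. Elsewhere put $\pi'=\nu$. This gives property 1.

Consider the sum of $\pi'-\pi$ over the first $n$ visits to $A$. The unrejected visits form an initial part of each epoch, so they contribute norm at most $\sum_{2^j\le n}\varepsilon2^j\le2\varepsilon n$. The rejected visits contribute at most $\varepsilon n$. This gives property 2.

Put $Y=Y^\pi_{A,\varepsilon/16}+Y^\nu_{A,\varepsilon/16}$. The sum in (2) equals $(z^\pi_{k'}-z^\pi_{2^j-1})-(z^\nu_{k'}-z^\nu_{2^j-1})$. So a rejection in epoch $j$ implies
$$\varepsilon2^j<2Y+4\cdot\frac{\varepsilon}{16}\,2^{j+1},$$
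that is, $2^j<4Y/\varepsilon$. These epochs contain at most $8Y/\varepsilon$ visits in total. This gives property 3. ∎

Since $\mathcal A$ is countable, there are successively finer partitions $\mathcal P_1,\mathcal P_2,\dots$ such that each member of $\mathcal A$ is a union of cells of some $\mathcal P_m$. Put
$$\operatorname{dist}(\pi,\pi')=\sum_m2^{-m}\|\pi-\pi'\|_{\mathcal P_m},\qquad\mathcal D=\{\pi\in\mathcal K:\pi\text{ is good on every }A\in\mathcal A\}.$$

**Lemma 8.** *$(\mathcal D,\operatorname{dist})$ is a nonempty complete metric space. It is closed under changing finitely many values within the sets $M(s)$. Every member of $\mathcal D$ is F-equivalent to $\varphi$.*

*Proof.* By (1), a Cauchy sequence in $\mathcal K$ converges pointwise to a member of $\mathcal K$. Each seminorm is a supremum of functions that are continuous under pointwise convergence, so the sequence also converges in each seminorm. Thus $\mathcal K$ is complete.

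If $\|\pi-\pi'\|_A\le\varepsilon$, then $Y^{\pi'}_{A,2\varepsilon}\le Y^\pi_{A,\varepsilon}$. Hence goodness on $A$ is a closed condition, and $\mathcal D$ is complete. Finitely many changes alter each $Y^\pi_{A,\varepsilon}$ by at most a constant.

If $\pi\in\mathcal D$ and $\omega$ is F-random for $\varphi$, then every $Y^\pi_{A,\varepsilon}(\omega)$ is finite. So $\omega$ is F-random for $\pi$. The converse is monotonicity.

To show that $\mathcal D$ is nonempty, let $\rho_m$ be given by Lemma 6 for $\mathcal P_m$. Put $\pi_1=\rho_1$. Obtain $\pi_{m+1}$ by splicing $\rho_{m+1}$ into $\pi_m$, using the *coarser* partition $\mathcal P_m$ and $\varepsilon=2^{-m}$.

Suppose $\pi_m$ is good on the cells of $\mathcal P_m$. So is $\rho_{m+1}$, and hence the rejection count $r$ is tame. For all $A$ and $\eta$,
$$Y^{\pi_{m+1}}_{A,\eta}\le Y^{\rho_{m+1}}_{A,\eta}+2r.$$
Thus $\pi_{m+1}$ is good on the cells of $\mathcal P_{m+1}$, which completes the induction.

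For $m\ge j$ we have $\|\pi_{m+1}-\pi_m\|_{\mathcal P_j}\le3\cdot2^{-m}$. So $(\pi_m)$ converges. Its limit lies in $\mathcal D$ because goodness on each $A$ is closed. ∎

### 3.3 A generic member of $\mathcal D$

Consider the following countably many subsets of $\mathcal D$.

- For each process $T$ in one of the three effectivity classes, the systems for which $T$ is a test supermartingale.
- For each uniformly effectively open sequence, the systems for which it is a Martin-Löf test.
- For each uniformly recursive sequence of sets of strings and each recursive $e$, the systems for which these data form a Schnorr test.

These sets are closed. Indeed, convergence in $\mathcal D$ implies pointwise convergence, and $\pi\mapsto P_\pi(O)$ is lower semicontinuous for open $O$. Their boundaries are therefore nowhere dense. By Baire's theorem, **fix $\pi\in\mathcal D$ outside all these boundaries.**

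If $\pi$ belongs to one of the listed sets, it belongs to its interior. The seminorms increase with $m$ and are at most $2$. So that set contains
$$\mathcal N=\{\pi'\in\mathcal D:\|\pi'-\pi\|_{\mathcal P}\le3\varepsilon\}$$
for some $\mathcal P=\mathcal P_m$ and some $\varepsilon>0$. Write $\delta=\delta(\varepsilon)$. By monotonicity, it suffices to convert each witness of nonrandomness for $\pi$ into one for $\varphi$.

**Supermartingales.** Let $T$, in one of the three classes, be a test supermartingale for $\pi$. It is then one for every member of some $\mathcal N$. Fix an integer $N\ge2/\varepsilon$. Call $s$ *early* if it is among the first $N$ visits to its cell of $\mathcal P$. The early strings form a recursive set, and each path has at most $N|\mathcal P|$ early prefixes.

If $s$ is not early, replacing $\pi(s)$ by any element of $M(s)$ gives a member of $\mathcal N$. Taking convex combinations,
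$$\sum_xv(x)T(sx)\le T(s)\qquad(v\in\varphi(s)).$$
If $s$ is early, we may still replace $\pi(s)$ by the vector $w\ge\delta v$ from (M). This gives
$$\delta\sum_xv(x)T(sx)\le T(s)\qquad(v\in\varphi(s)).$$

Let $a(s)$ be the number of early strict prefixes of $s$. Then $T'(s)=\delta^{a(s)}T(s)$ is a test supermartingale for $\varphi$. It is in the same class as $T$; for wML, multiply $D(s,x)$ by $\delta$ at early $s$. Moreover $T'\ge\delta^{N|\mathcal P|}T$. So $T'$ is unbounded wherever $T$ is. For S, multiply the growth function by $\delta^{N|\mathcal P|}$. This proves equivalence for ML, wML, C and S.

**Tests.** Given $\mathcal N$, we claim that there is a recursive function $b$ such that, for every open $O$,
$$\sup_{\pi'\in\mathcal N}P_{\pi'}(O)\le2^{-b(n)}\quad\Longrightarrow\quad\overline P_\varphi(O)\le2^{-n}.\tag{3}$$

Let $V\subseteq O$ be clopen, determined by the first $H$ symbols. By backward induction, some $\nu\in\mathcal K$ has $P_\nu(V)=\overline P_\varphi(V)$. Splice $\nu$ into $\pi$ with parameters $\mathcal P$ and $\varepsilon$. Let $\pi'$ equal the splice on strings of length less than $H$, and equal $\pi$ elsewhere.

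Then $\pi'$ is a finite modification of $\pi$, so $\pi'\in\mathcal D$. Truncation only freezes the partial sums in the seminorm, so $\pi'\in\mathcal N$. By Lemmas 4 and 7 and the goodness of $\pi$, there is a positive integer $c$, independent of $\nu$, with $\mathbb E_\nu r\le c$.

If $|t|=H$ and $t$ has at most $k$ rejected strict prefixes, then $P_{\pi'}[t]\ge\delta^kP_\nu[t]$. By Markov's inequality,
$$\overline P_\varphi(V)\le\delta^{-k}P_{\pi'}(O)+c/k.$$
Take $k=c2^{n+1}$, and let $b(n)$ be least with $\delta^{-k}2^{-b(n)}\le2^{-n-1}$. Taking the supremum over $V$ proves (3).

Now let $(U_n)$ be a Martin-Löf test for $\pi$, and hence for all members of some $\mathcal N$. By (3), $(U_{b(n)})$ is a Martin-Löf test for $\varphi$, and its intersection contains $\bigcap_nU_n$. For a Schnorr test with tail bound $e$, use the neighbourhood belonging to those data, and apply (3) also to the open sets $U_{b(n)}\setminus U_{b(n)}^{<\ell}$. This gives the recursive tail bound $e(b(k),b(n))$. Equivalence for tML and tS follows, and Theorem 1 is proved. ∎

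## 4. Proof of Theorem 2

In parts (a) and (b), write $\omega=u_1v_1u_2v_2\cdots$.

### Part (a)

Exchanging $0$ and $1$ if necessary, assume $q<1$. Suppose $\pi\in K(I)$ is wCH-equivalent to $I$. We construct a path that is CH-random for $I$ but not for $\pi$. Let $\pi_k$ denote the forecast of $\pi$ for $v_k$.

Choose rationals $r\in(p,q)$ and $0<\eta\le\min\{1-q,(q-p)/4\}$, and put $\gamma=\eta r(1-r)/6$. Choose rationals $p'\in[p,p+\gamma]$ and $q'\in[q-\gamma,q]$.

For $a\in\{0,1\}^{\mathbb N}$, let $\mu_a$ be the measure that makes the pairs $(u_k,v_k)$ independent, with
$$\mu_a(u_k=1)=r,\qquad\mu_a(v_k=1\mid u_k)=\begin{cases}p'&\text{if }a_k=0,\\ q'+\eta(u_k-r)&\text{if }a_k=1.\end{cases}$$
These numbers lie in $[0,1]$. The mean $m_k$ of $v_k$ is $p'$ or $q'$. For either value of $u_k$, the average of the two displayed conditional probabilities is within $\eta$ of $(p+q)/2$, and so lies in $I$.

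**Step 1.** *If $a$ is recursive and its ones have lower density at least $1/3$, then $\mu_a$-almost surely*
$$\liminf_n\frac1n\sum_{k\le n}u_k(v_k-\pi_k)\ge\gamma.\tag{4}$$

For each recursive set of positions, apply the strong law separately to the selected $u_k$ and the selected $v_k$. All their means lie in $I$. So almost every path is wCH-random for $I$, and hence for $\pi$. Selecting the $v_k$ with $a_k=0$, we get
$$\sum_{k\le n,\ a_k=0}(p'-\pi_k)=o(n).$$

Since $\pi_k\in[p,q]$, we have $u_k(m_k-\pi_k)\ge-\gamma$ if $a_k=1$, and $u_k(m_k-\pi_k)\ge p'-\pi_k-\gamma$ if $a_k=0$. Thus
$$\sum_{k\le n}u_k(m_k-\pi_k)\ge-\gamma n-o(n).$$
The independent variables $u_k(v_k-m_k)$ have means $6\gamma a_k$, so their sum up to $n$ is almost surely at least $2\gamma n-o(n)$. Adding the two bounds proves (4).

**Step 2.** List, not necessarily effectively, all positive rational recursive test supermartingales $T_1,T_2,\dots$ for $I$. For a finite string $\alpha$, let $L_j(\alpha)$ be the $\mu_a$-expectation of $T_j(\omega_{1:2|\alpha|})$, where $a$ is any extension of $\alpha$. Each $L_j$ is rational and recursive. Because the averaged conditional probabilities lie in $I$,
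$$\tfrac12\bigl(L_j(\alpha0)+L_j(\alpha1)\bigr)\le L_j(\alpha).$$

Put $G_0(\alpha)=(3/2)^{\#\text{zeros of }\alpha}(1/2)^{\#\text{ones of }\alpha}$. This is a fair-coin martingale. If it is bounded along $a$, the ones of $a$ have lower density at least $\log(3/2)/\log3>1/3$.

Start with $\alpha_0=\square$. Given $G_{m-1}(\alpha_{m-1})<2$, choose a rational $w_m>0$ such that $G_m=G_{m-1}+w_mL_m$ also satisfies $G_m(\alpha_{m-1})<2$. Extend $\alpha_{m-1}$ forever by always appending the least bit that does not increase $G_m$. The resulting sequence is recursive and $G_0$ is bounded on it, so Step 1 applies. Choose a prefix $\alpha_m$ of it, of length $n_m>|\alpha_{m-1}|$, for which the event
$$\sum_{k\le n_m}u_k(v_k-\pi_k)\ge\gamma n_m/2\tag{5}$$
has probability at least $1-2^{-m}$. This probability depends only on $\alpha_m$, and $G_m(\alpha_m)<2$.

Let $a$ be the limit of the $\alpha_m$. By Borel–Cantelli, $\mu_a$-almost every path satisfies (5) for all large $m$. Such a path is not CH-random for $\pi$: select the strings of odd length that end in $1$.

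**Step 3.** For $m\ge j$ we have $L_j(\alpha_m)\le2/w_j$. By Fatou's lemma, almost surely no $T_j$ tends to infinity.

Now use the standard savings argument. If some $T_j$ is unbounded on a path, let $T^{(i)}$ be $T_j$ stopped when it first reaches or exceeds $2^i$. Then $\sum_{i\ge1}2^{-i}T^{(i)}$ belongs to our list and tends to infinity on that path. So almost every path is C-random for $I$.

Finally, C-randomness for $I$ implies CH-randomness for $I$. Indeed, suppose a recursively selected frequency has upper limit greater than a rational $c>q$. Multiplying the capital by $1+\lambda(x_k-c)$ at each selected step, for a small rational $\lambda>0$, gives an unbounded test supermartingale. This follows from $\log(1+t)\ge t-t^2$ for $|t|\le1/2$. The lower limit is symmetric. ∎

### Part (b)

There are paths random for $I$ in all eight senses with limiting frequency $p$, and others with limiting frequency $q$. If a temporal precise system were CH- or wCH-equivalent to $I$, its average forecast would converge to both $p$ and $q$.

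Now suppose $I\ne[0,1]$. Put $w=(q-p)/2$ and $r_0=(p+q)/2$. Then
$$w\le\min\{r_0,1-r_0\}\le2r_0(1-r_0),$$
and equality holds throughout only for $I=[0,1]$. So $w^2<r_0(1-r_0)(q-p)$. By continuity there are rationals $r\in I$ and $\lambda$ with
$$\max\{r-p,q-r\}^2<\lambda<r(1-r)(q-p).$$

For temporal $\pi\in K(I)$, the variables $Z_k=(u_k-r)(v_k-r)$ are independent, with means at most the left-hand side. By Hoeffding's inequality, for a sufficiently large integer $N$ the sets
$$U_m=\Bigl\{\omega:\sum_{k\le n}Z_k>\lambda n\text{ for some }n\ge N(m+1)\Bigr\}$$
form a Schnorr test for $\pi$, with exponentially small tails.

Let $\nu\in K(I)$ give $u_k=1$ probability $r$, and give $v_k=1$ probability $q$ after $u_k=1$ and probability $p$ after $u_k=0$. Under $\nu$, the $Z_k$ are i.i.d. with mean $r(1-r)(q-p)$. So $P_\nu$-almost every path lies in $\bigcap_mU_m$ and is random for $I$ in all eight senses. ∎

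### Part (c)

Let $B_j$ be the block of positions $(j!,(j+1)!]$, of length $\ell_j=j\cdot j!$. Fix a computable system $\psi$ whose interval lengths are at most a rational $w<q-p$. Choose rationals $\gamma>0$ and $p',q'\in I$ with $(q'-p')/2\ge w/2+3\gamma$. Let $c(s)\in[0,1]$ be a recursive rational approximation, within $\gamma$, of the midpoint of $\psi(s)$.

Given a pattern $\alpha\in\{0,1\}^{B_j}$, generate the outcomes in $B_j$ independently, with parameter $q'$ where $\alpha_k=1$ and $p'$ elsewhere. For a preceding history $\sigma$ of length $j!$, let $f(\alpha,\sigma)$ be the probability that
$$\sum_{k\in B_j}(2\alpha_k-1)\bigl(\omega_k-c(\omega_{1:k-1})\bigr)<(w/2+2\gamma)\ell_j.$$

If $\alpha$ is uniformly random, each summand lies in $[-1,1]$ and has conditional mean $(q'-p')/2$ given the past. By Azuma–Hoeffding, the average of $f(\alpha,\sigma)$ over $\alpha$ is at most $e^{-\gamma^2\ell_j/2}$. The first pattern minimizing $\sum_\sigma f(\alpha,\sigma)$ is computable from $j$. Its sum is at most $2^{j!}e^{-\gamma^2\ell_j/2}$, which is summable in $j$. The ones of these patterns form a recursive set $H_\psi$ of positions.

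There are countably many $\psi$. Assign each block to one of them, so that each receives infinitely many blocks. Generate each block using the pattern and parameters of its $\psi$, and use parameter $p$ at position $1$. The resulting system is in $K(I)$, so almost every path is random for $I$ in all eight senses.

By Borel–Cantelli and $j!=o(\ell_j)$, almost surely every $\psi$ satisfies
$$\limsup_n\frac1n\sum_{k\le n}\bigl(2\cdot\mathbf 1_{H_\psi}(k)-1\bigr)\bigl(\omega_k-c(\omega_{1:k-1})\bigr)\ge w/2+2\gamma.$$
But wCH-randomness for $\psi$, applied to $H_\psi$ and its complement, would bound the left side by $w/2+\gamma$. ∎

## 5. Proof of Theorem 3

For a precise binary system $\pi$, let $\omega^\pi=(y_k,\omega_k)_{k\ge1}$, where $y_k=\pi(\omega_{1:k-1})$. For open $W\subseteq([0,1]\times\{0,1\})^{\mathbb N}$, put
$$\Pr(W)=\sup_\pi P_\pi\{\omega:\omega^\pi\in W\},$$
with the supremum over all precise systems. A *prequential test* is a uniformly effectively open sequence $(V_m)$ with $\Pr(V_m)\le2^{-m}$. A sequence of forecasts and outcomes is *prequentially random* if it avoids $\bigcap_mV_m$ for every such test [8].

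We use the following result from [3].

> For a rational interval $J\subset(0,1)$, there is a lower semicomputable test supermartingale $U$ for $J$ such that every path on which $U$ is bounded is ML- and tML-random for $J$.

By symmetry assume $q<1$. Since $q^5<q^4$, we can choose rationals
$$p<a<b<q<c<1\quad\text{with}\quad c^5\le b^4.$$
Put $J=[a,b]$ and $\gamma=(b-a)/3$. Write $P_b$ for the Bernoulli measure with parameter $b$.

The next lemma uses two tests. The first is an Oakes-type threshold test [11], which forces the forecaster to announce prescribed numbers. The second limits the information that the announcements can carry. It adapts the coding by independent events of Kjos-Hanssen, Miller and Solomon [12].

**Lemma 9.** *From an index of an effectively closed set $Q\subseteq\Omega$ and rationals $\beta,\delta\in(0,1)$, one can compute an effectively open $W$ with $\Pr(W)\le\delta$ and the following property. If $P_\nu(Q)\ge\beta$ for all $\nu\in K(J)$, then for every $\pi\in K(I)$ some $\omega\in Q$ has $\omega^\pi\in W$.*

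*Proof.* Decreasing $\delta$ if necessary, assume $\delta\le\beta/2$.

**Parameters.** For an integer $B\ge1$, put $\ell=\lceil2B/(\gamma^2\delta)\rceil$ and $n=B\ell$. Let $L$ be least with $2nc^L\le\delta/2$, and put $\Lambda=\lceil2b^{-L}/\beta\rceil$. As $B\to\infty$,
$$\Lambda=O(c^{-5L/4})=O(n^{5/4})=O(B^{5/2}),$$
whereas $Bn$ has order $B^3$. Search for $B$ with $Bn\ge\Lambda$. Then choose a rational $h>0$ with $2^n\Lambda nh<\gamma$.

**Cubes.** For $0\le j<2n$, consider the grid in $\mathbb R^n$ whose dividing hyperplanes lie at $h(\mathbb Z+j/(2n))$ in each coordinate. A *cube* is an open cell of one of these grids that meets $[0,1]^n$. Its *sides* are its $n$ coordinate intervals. A given coordinate of a point lies on a dividing hyperplane of at most one grid. So every point of $[0,1]^n$ lies in at least $n$ and at most $2n$ cubes.

Assign to each cube $\Gamma$ a set of $L$ positions greater than $n$, with disjoint sets for different cubes. Let $H_\Gamma$ be the event that all outcomes at these positions are $1$.

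**Lists.** For each $\tau\in\{0,1\}^n$, enumerate into a list the distinct cubes $\Gamma$ with
$$H_\Gamma\cap Q\cap[\tau]=\varnothing.$$
This condition is semidecidable by compactness. Stop the list when it has $\Lambda$ entries, and then call it *full*. By independence,
$$\text{if the list of }\tau\text{ becomes full, then }P_b(Q\mid[\tau])\le(1-b^L)^\Lambda\le e^{-2/\beta}<\beta/2.\tag{6}$$

**Thresholds.** At a given stage of the enumeration, call a rational in $[a+\gamma,b-\gamma]$ *fresh* if it lies in no side of any cube listed so far. These sides have total length less than $\gamma$, so a fresh rational can always be found.

We define a partial recursive function $\theta$ on strings of lengths $0,\ell,\dots,B\ell$. First give $\theta(\square)$ a fresh value. Suppose $\theta(\sigma)$ has been defined, $|\sigma|<n$, and $\sigma'$ extends $\sigma$ by $\ell$ bits. Wait until, for every $\tau\in\{0,1\}^n$ extending $\sigma'$, the list of $\tau$ either is full or has at least $n$ cubes with $\theta(\sigma)$ in a side. If this happens, give $\theta(\sigma')$ a value that is fresh at that stage. All these waits run in parallel.

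We claim that
$$\text{if }|\tau|=n\text{ and }\theta(\tau)\text{ is defined, then the list of }\tau\text{ becomes full.}\tag{7}$$
Otherwise, by freshness, at least $n$ new cubes enter that list between the definitions of $\theta(\tau_{1:i\ell})$ and $\theta(\tau_{1:(i+1)\ell})$, for each $i<B$. This gives $Bn\ge\Lambda$ entries, a contradiction.

**The test.** For $0\le i<B$, let block $i$ be the set of positions $(i\ell,(i+1)\ell]$. Its threshold is $\theta(\omega_{1:i\ell})$, if defined. In that case put
$$Z_i=\sum_{k\in\text{block }i}\epsilon_k(\omega_k-y_k),$$
where $\epsilon_k=1$ if $y_k$ is below the threshold and $\epsilon_k=-1$ otherwise. Let $W=W'\cup W''$, where:

- $W'$ is the event that, for some $i$, the threshold of block $i$ is defined, no forecast in that block equals it, and $Z_i>\gamma\ell/2$;
- $W''$ is the event that some cube $\Gamma$ contains $(y_1,\dots,y_n)$, and $y_k<c$ and $\omega_k=1$ at every position $k$ assigned to $\Gamma$.

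Both events are effectively open. Under any precise system's own measure, the summands of $Z_i$ are martingale differences of variance at most $1/4$. Chebyshev's inequality gives $\Pr(W')\le B/(\gamma^2\ell)\le\delta/2$. Conditioning on the first $n$ outcomes gives $\Pr(W'')\le2nc^L\le\delta/2$. Neither bound uses any assumption on $Q$.

**Verification.** Assume the hypothesis on $Q$, let $\pi\in K(I)$, and suppose no $\omega\in Q$ has $\omega^\pi\in W$. For $|\tau|=n$, let $y(\tau)$ be the vector of the first $n$ forecasts along $\tau$. All forecasts are less than $c$, and $W''$ is avoided on $Q$. Therefore
$$\text{every list }\tau\text{ eventually is full or contains all cubes containing }y(\tau).\tag{8}$$

Define $\nu\in K(J)$ as follows. In a block whose threshold is defined, use probability $b$ when the forecast of $\pi$ is below the threshold, and $a$ otherwise. At all other positions use $b$.

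Under $\nu$, each summand of $Z_i$ has conditional mean at least $\gamma$ and conditional variance at most $1/4$. By Chebyshev's inequality, with probability at least $1-\delta/2$ every defined $Z_i$ exceeds $\gamma\ell/2$. Also, since $P_\nu(Q)\ge\beta$, the strings $\tau\in\{0,1\}^n$ with $P_b(Q\mid[\tau])\ge\beta/2$ have total $P_\nu$-probability at least $\beta/2$. As $\delta/2<\beta/2$, some $\tau$ has both properties.

This $\tau$ has an extension in $Q$, on which $W'$ is avoided. So in each of its blocks with a defined threshold, some forecast equals the threshold.

Suppose $\theta(\tau_{1:i\ell})$ is defined, with $i<B$. For every $\tau'$ of length $n$ extending $\tau_{1:(i+1)\ell}$, this threshold is a coordinate of $y(\tau')$. It therefore lies in a side of each of the at least $n$ cubes containing $y(\tau')$. By (8), $\theta(\tau_{1:(i+1)\ell})$ is eventually defined.

By induction $\theta(\tau)$ is defined. Now (6) and (7) contradict $P_b(Q\mid[\tau])\ge\beta/2$. ∎

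*Proof of Theorem 3.* Effectively list all pairs $(Q_e,\beta_e)$, $e\ge1$, consisting of an effectively closed set and a rational in $(0,1)$. Let $V_m$ be the union over $e$ of the sets given by Lemma 9 with $\delta=2^{-m-e}$. Then $(V_m)$ is a prequential test.

Fix $\pi\in K(I)$. Call a string *safe* if $U<2$ on all its prefixes, including the string itself. The empty string is safe. Given a safe $\sigma$, choose a rational $u<2$ above all these values of $U$, and put
$$Q=\{\omega\in[\sigma]:U(\omega_{1:k})\le u\text{ for all }k\}.$$
This set is effectively closed. By Ville's inequality, every $\nu\in K(J)$ satisfies
$$P_\nu(Q)\ge\min\{a,1-b\}^{|\sigma|}\bigl(1-U(\sigma)/u\bigr)>0.$$
So for each $m$, Lemma 9 gives $\omega\in Q$ with $\omega^\pi\in V_m$. The map $\omega\mapsto\omega^\pi$ is continuous. Hence $\sigma$ has a safe proper extension $\sigma'$ such that $\omega^\pi\in V_m$ for every $\omega\in[\sigma']$.

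Apply this successively for $m=0,1,2,\dots$. On the limit path $\omega$, the supermartingale $U$ is bounded. So $\omega$ is ML- and tML-random for $J$, and hence for $I$. But $\omega^\pi\in\bigcap_mV_m$. ∎
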